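\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\def\para#1{\vskip .4\baselineskip\noindent{\bf #1}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\nn}{\mathbf n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Sum}{\sum\nolimits}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Stochastic Approximation at a Discontinuity, Sharp Stochastic Differential Inclusion Limits, and Applications}
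\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nguyen and Yin obtained a stochastic differential inclusion limit for the normalized errors of a stochastic approximation algorithm whose drift is single valued and continuous at the limit point. We remove this restriction. The drift may contain the subdifferential of an arbitrary random convex function, and the iterates may be projected onto an arbitrary closed convex set. No differentiability, active manifold, or strict complementarity is assumed. The limit inclusion is driven by the $\eta$-subdifferential of a second-order epi-limit of the objective, where $2\eta$ bounds the second moment of the updates in the directions that disappear under the scaling. The natural conjecture that one can take $\eta=0$ is false. When at least two directions disappear, a single algorithm realizes a dense set of the drifts allowed by the inclusion. A geometric condition is given under which $\eta=0$ is correct. Applications include the limit laws of the Pegasos, Lasso, and group Lasso algorithms, and the loss of the $\sqrt n$ rate of iterate averaging without strict complementarity.

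\medskip
\noindent{\bf Running Title.} Rates of Convergence at a Discontinuity
\end{abstract}

\tableofcontents

\section{Introduction}
This paper concerns the fluctuations of a stochastic approximation algorithm whose drift jumps at the point to which the algorithm converges. This is the usual situation in non-smooth optimization. It occurs when a Lasso solution has a zero coefficient, when a data point lies on the margin of a support vector machine, and when a constraint is active.

Consider the algorithm
\begin{equation}\label{alg}
X_{n+1}=\Pi_H\big(X_n+a_n[b_n+e_n-g_n]\big),\qquad b_n\in G(X_n),\quad g_n\in\partial f(X_n,\xi_n).
\end{equation}
Here $\Pi_H$ is the projection onto a closed convex set $H\subset\R^d$, the functions $f(\cdot,\xi)$ are convex, and $e_n$ is noise. The set-valued mapping $G$ is of size $O(|x-x^*|)$ near the limit point $x^*$; it need not be monotone, nor continuous elsewhere. The rate of convergence problem is to describe $U_n=(X_n-x^*)/\sqrt{a_n}$.

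Nguyen and Yin \cite[Theorem 3.1]{NY} showed that interpolations of $\{U_n\}$ converge weakly to solutions of a stochastic differential inclusion. They assume that the mean drift equals $\{0\}$ at $x^*$ and is outer differentiable there. The whole drift is then $O(|x-x^*|)$, which is the case $f=0$ of \eqref{alg}. A jump at $x^*$ is excluded. After normalization, such a jump has size $a_n^{-1/2}$, and compactness arguments based on bounded drifts no longer apply.

There is a natural guess for the answer. Let $q$ be half the second epi-derivative at $x^*$ of the constrained mean objective, $L$ the span of its domain, $P$ the orthogonal projection onto $L$, and $T$ the derivative of $G$. Generalized derivatives of this kind govern the limit laws of sample average approximations \cite{KR}. For steps $a_n=n^{-\gamma}$ with $\gamma<1$, one therefore expects the limit
\[
dU\in[PT(U)-\partial q(U)]\,dt+dW .
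\]
We show that this guess is false, and we find its replacement.

\begin{rem}
Assumptions are labeled by their roles: {\bf (R)} is the standing assumption for the {\bf rate} of convergence, {\bf (N)} defines the {\bf noise} parameters of the limit, and {\bf (F)} is a {\bf flatness} condition used only to identify the limit.
\end{rem}

The results are as follows. Theorem \ref{th-main} shows that the normalized paths are tight and that their limits solve the inclusion above with $\partial q$ replaced by the approximate subdifferential $\partial_\eta q$. The constant $\eta$ measures the updates orthogonal to $L$. These directions vanish in the limit, but the motion in them leaves a drift behind. Theorem \ref{th-exact} shows that this drift is absent if $L=\R^d$ or (F) holds. Under strong monotonicity, it then gives convergence to a unique stationary process. Theorem \ref{th-sharp} shows that $\partial_\eta q$ cannot be reduced, for any $q$ with $1\le\dim L\le d-2$. Example \ref{ex-rot} shows that tightness of the paths fails if subdifferentials are replaced by general monotone operators.

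\para{Related works and contributions.}
\begin{itemize}
\item Differential inclusion limits of the unscaled iterates are developed in \cite{BHS,NY}. For the scaled iterates, our starting point is \cite{NY}, and Remark \ref{rem-NY} explains how its conclusion is recovered. Buche and Kushner \cite{BK} obtained reflected linear diffusions for constrained algorithms with smooth mean dynamics.

\item Following Duchi and Ruan \cite{DR}, Davis, Drusvyatskiy, and Jiang \cite{DDJ} proved asymptotic normality of the averaged iterates for non-smooth problems. They need an active manifold, which in nonlinear programming comes from strict complementarity. They allow nonconvex constraints, which we do not. For convex non-smooth terms, their geometric setting is a special case of (F). Theorem \ref{th-avg} shows that their $\sqrt n$ rate fails without strict complementarity.

\item Flamand and Brunel \cite{FB} prove a functional limit theorem for convex losses whose mean is $C^2$ near $x^*$. For constant steps, Zhang, Huo, Chen, and Xie \cite{ZHCX} treat Lipschitz, directionally differentiable drifts; they find non-Gaussian limits and a bias of the order of the square root of the step. Flat minima, which need another scaling, are studied in \cite{ZMM}. Here both the mean drift and the noise covariance may jump at $x^*$.

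\item Our solution concept extends that of C\'epa \cite{Cepa}; see \cite{GPS} for operators whose domain has empty interior. Bounding a variation by testing against an interior ball is an idea from that theory. We apply it on a moving subspace. The treatment of correlated noise is the usual martingale and corrector decomposition; see \cite{KY}. Drifts produced by fast transversal motion are known for smooth stiff systems \cite{Fix,Kat}. To our knowledge, their description by $\partial_\eta q$ and its sharpness are new.
\end{itemize}

\para{Outline.} Section \ref{sec-rate} proves the limit theorems, and Section \ref{sec-sharp} proves their sharpness. Applications are given in Section \ref{sec-app}, followed by closing remarks in Section \ref{sec-con}. The appendix collects the standard facts that we use.

\section{Rates of Convergence}\label{sec-rate}
Let $\{\F_n\}$ be a filtration and $\E_n$ the conditional expectation given $\F_n$. In \eqref{alg}, $X_0\in H$, the variables $X_n,b_n$ are $\F_n$-measurable, and $\xi_n,g_n,e_n$ are $\F_{n+1}$-measurable. The $\xi_n$ have a common law, and $\xi_n$ is independent of $\F_n$. The selections $b_n$ and $g_n$ are otherwise arbitrary.

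\para{Notation.} Put $t_n=\sum_{i<n}a_i$ and $m(t)=\max\{n:t_n\le t\}$, with $m(t)=0$ for $t<0$. Define $U^n(t)=U_{m(t_n+t)}$ for $t\in\R$. A sequence of processes is \emph{$C$-tight} if it is tight in the Skorohod topology and all its limits are continuous. For a convex set $A$, we write $N_A$ for the normal cone, $\ri A$ for the relative interior, and $\iota_A$ for the function equal to $0$ on $A$ and $+\infty$ elsewhere. Positive constants are denoted by $c$ and $C$.

\begin{enumerate}[label=\textbf{(R)}]
\item There are $x^*\in H$, a closed ball $B_0$ centered at $x^*$, and $p>2$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item $0<a_n\to0$, $\sum a_n=\infty$, and $(a_n/a_{n+1})^{1/2}=1+\kappa a_n+o(a_n)$ for some $\kappa\ge0$.
\item Each $f(\cdot,\xi):\R^d\to\R$ is convex, each $f(x,\xi_0)$ is integrable, and $x^*$ minimizes $\bar f=\E f(\cdot,\xi_0)$ over $H$. On $B_0$, the subgradients of $f(\cdot,\xi)$ are bounded by $\Gamma(\xi)$, where $\E\Gamma(\xi_0)^p<\infty$. Also $|b|\le C|x-x^*|$ for $x\in B_0$ and $b\in G(x)$.
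\item $e_n=\psi_n+\chi_n-\chi_{n+1}+\beta_n$, where $\chi_n$ is $\F_n$-measurable, $|\chi_n|\le C$, and $\psi_n$ is $\F_{n+1}$-measurable. On $\{X_n\in B_0\}$, we have $\E_n\psi_n=0$, $\E_n|\psi_n|^p\le C$, and $\E_n|\beta_n|^p\le\delta_na_n^{p/2}$ for constants $\delta_n\to0$.
\item $\{U_n\}$ is tight.
\end{enumerate}
\end{enumerate}

We have $\kappa=1/2$ for $a_n=1/n$, and $\kappa=0$ for $a_n=n^{-\gamma}$ with $0<\gamma<1$. A nonzero value of $G$ at $x^*$ can be moved into $f$ as a linear term. Condition (iv) is also assumed in \cite{NY}; Proposition \ref{prop-tight} gives a criterion for it.

We next define the coefficients of the limit. Set
\[
T(u)=\bigcap_{\delta>0}T_\delta(u),\qquad T_\delta(u)=\overline{\rm co}\bigcup_{0<\eps<\delta,\ |v-u|<\delta}\eps^{-1}G(x^*+\eps v).
\]
Then $T(cu)=cT(u)$ for $c>0$. Let
\[
\varphi=\bar f-\bar f(x^*)+\iota_H,\qquad \varphi_\eps(u)=\eps^{-2}\varphi(x^*+\eps u).
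\]
Every sequence $\eps\downarrow0$ has a subsequence along which $\varphi_\eps$ epi-converges to a lower semicontinuous convex function $q$ with $q\ge0=q(0)$; see Appendix \ref{app-convex}. For such a $q$, put
\[
D=\overline{\dom q},\qquad L=\operatorname{span}D,\qquad q_t(u)=e^{2\kappa t}q(e^{-\kappa t}u).
\]
Let $P$ be the orthogonal projection onto $L$, and $Q=I-P$. For $\eta\ge0$, the $\eta$-subdifferential in $L$ is
\[
\partial^L_\eta q(u)=\{w\in L:\ q(y)\ge q(u)+\ip w{y-u}-\eta\ \text{ for all }y\}.
\]
We call $\varphi$ \emph{twice epi-differentiable} if $\varphi_\eps$ epi-converges as $\eps\downarrow0$. In that case $q(cu)=c^2q(u)$ for $c>0$, the set $D$ is a cone, and $q_t=q$.

By \eqref{interchange}, there is a measurable $g^*(\xi)\in\partial f(x^*,\xi)$ whose mean $\bar g^*$ belongs to $-N_H(x^*)$. On $\{X_n\in B_0\}$, put
\[
\Delta_n^*=\psi_n-g^*(\xi_n)+\bar g^*,\qquad \theta_n=\psi_n+\chi_n-g_n,
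\]
and let both be zero otherwise.

\begin{enumerate}[label=\textbf{(N)}]
\item The matrix $\Sigma$ and the number $\eta\ge0$ are such that, for each $t>0$, in probability,
\[
\sum_{k=n}^{m(t_n+t)-1}a_k\E_k\big[P\Delta_k^*(P\Delta_k^*)^\top\big]\to t\Sigma,\qquad \big(\E_n|Q\theta_n|^2-2\eta\big)^+\to0 .
\]
\end{enumerate}

\begin{rem}
Under (R), a finite $\eta$ always exists, and we may take $\eta=0$ if $L=\R^d$. The covariance condition involves only the fixed selection $g^*$. Nothing is assumed about the covariance of the subgradients $g_n$ that the algorithm actually uses. In particular, (N) is no restriction when $\psi_n=0$.
\end{rem}

\begin{deff}\label{def-sol}
Let $U$ and $W$ be continuous $L$-valued processes on $\R$. Suppose that $W$ is a Brownian motion with covariance $\Sigma$ per unit time, in a filtration to which $U$ is adapted. We say that $U$ solves
\begin{equation}\label{sdi}
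dU(t)\in\big[\kappa U(t)+PT(U(t))-\partial^L_\eta q_t(U(t))\big]dt+dW(t)
\end{equation}
if, w.p.1, $U(t)\in e^{\kappa t}D$ for all $t$ and
\[
dU=[\kappa U+Pb(t)-w(t)]\,dt-\nn(t)\,d\ell(t)+dW .
\]
Here $b$ and $w$ are locally integrable, with $b(t)\in T(U(t))$ and $w(t)\in\partial_\eta^Lq_t(U(t))$ for a.e.\ $t$. The reflection term $\ell$ is continuous and nondecreasing, and $d\ell$ is singular. For $d\ell$-a.e.\ $t$, $\nn(t)\in L$ is a unit outward normal to $e^{\kappa t}D$ at $U(t)$.
\end{deff}

\begin{thm}\label{th-main}
Consider algorithm \eqref{alg} under {\rm(R)}.
\begin{itemize}
\item The sequence $\{U^n(\cdot)\}$ is $C$-tight.
\item Take a subsequence along which $\varphi_{\sqrt{a_n}}$ epi-converges to $q$, and assume {\rm(N)}. Then every weak limit of $U^n(\cdot)$ along this subsequence solves \eqref{sdi}, and its marginals $\{U(t):t\in\R\}$ are tight.
\end{itemize}
\end{thm}

\begin{rem}\label{rem-NY}
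Condition (R)(iii) covers mixing noise. Let $\{\zeta_n\}_{n\in\mathbb Z}$ be exogenous, stationary, uniformly mixing with summable coefficients, and independent of $\{\xi_n\}$. Let $h(x,\zeta)$ be bounded and Lipschitz in $x\in B_0$, uniformly in $\zeta$, with mean $\bar h(x)$. For $e_n=h(X_n,\zeta_n)-\bar h(X_n)$, define
\[
\chi_n(x)=\sum_{j\ge n}\E_n[h(x,\zeta_j)-\bar h(x)],\qquad \psi_n(x)=h(x,\zeta_n)-\bar h(x)+\chi_{n+1}(x)-\chi_n(x).
\]
These functions are bounded and Lipschitz. Evaluating them at $\Pi_{B_0}X_n$ gives (R)(iii), with $|\beta_n|\le C|X_{n+1}-X_n|$ on $\{X_n\in B_0\}$. The covariance condition in (N) follows from the ergodic theorem.

Now take $f=0$ and $H=\R^d$, and let $G$ be the whole mean drift of \cite{NY}. Then $q=0$ and $L=\R^d$. Moreover, $T(u)\subset \bar h_x(x^*)u+T_0(u)$, where $T_0$ is the outer derivative used there. Thus \eqref{sdi} gives the inclusion of \cite[Theorem 3.1]{NY}, with the term $U/2$ belonging to the case $a_n=1/n$.
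\end{rem}

\begin{proof}[Proof of Theorem \ref{th-main}]
Let $x^*=0$ and write $\eps=\sqrt{a_n}$. By compactness of epi-convergence, it suffices for both assertions to work along a subsequence with $\varphi_\eps\to q$. The proof has four parts; (N) is used only in the last.

Fix $S>0$ and consider the indices $n_0\le k\le m(t_n+S)$, where $n_0=m(t_n-S-1)$. Put
\[
V_k=X_k/\eps,\qquad V^n(t)=V_{m(t_n+t)},\qquad \alpha_k=a_k/\eps .
\]
By (R)(i), uniformly in these indices,
\begin{equation}\label{steps}
\alpha_k^2/a_k=a_k/a_n=e^{-2\kappa(t_k-t_n)}+o(1).
\end{equation}
The symbol $\sum_s^t$ denotes the sum over $m(t_n+s)\le k<m(t_n+t)$, and $\sum$ means $\sum_{-S-1}^S$. All $o_P(1)$ terms are uniform in $s$ and $t$.

{\bf Part 1: An energy inequality.}
Let $\tau$ be the first $k\ge n_0$ with $X_k\notin B_0$. Define $\nu_{n_0}=0$ and
\[
a_{k+1}\nu_{k+1}=X_k+a_k[b_k+e_k-g_k]-X_{k+1}.
\]
Then $\nu_k\in N_H(X_k)$ is $\F_k$-measurable, and $|\nu_{k+1}|\le C|b_k+e_k-g_k|$. For $k<\tau$, conditioning the subgradient inequality shows that $\bar g_k:=\E_kg_k\in\partial\bar f(X_k)$. Set
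\[
r_k=\bar g_k+\nu_k,\quad \Delta_k=\psi_k-g_k+\bar g_k,\quad \pi_k=\nu_k+\chi_k,\quad Y_k=V_k+\alpha_k\pi_k,
\]
\[
h_k=\eps^{-1}\big[b_k+\beta_k+(a_{k+1}/a_k-1)\chi_{k+1}\big].
\]
For $k<\tau$, the conditional $p$-th moments of $\Delta_k$, $\theta_k$, and $\pi_{k+1}$ given $\F_k$ are bounded. Also $\E_k\Delta_k=0$, $|b_k/\eps|\le C|V_k|$, and $\E_k|h_k-b_k/\eps|^p\to0$ uniformly. Since $r_k\in\partial\varphi(X_k)$,
\begin{equation}\label{subgrad}
\ip{r_k}{V_k-y}\ge\eps\,[\varphi_\eps(V_k)-\varphi_\eps(y)]\quad\text{for all }y.
\end{equation}
The algorithm becomes
\begin{equation}\label{rec}
Y_{k+1}=V_k+\alpha_k\theta_k+a_kh_k=Y_k+\alpha_k(\Delta_k-r_k)+a_kh_k .
\end{equation}
Let $\Pi$ be an orthogonal projection and $y\in\R^d$. Expanding both squares around $V_k$ gives
\begin{multline}\label{identity}
\tfrac12|\Pi(Y_{k+1}-y)|^2-\tfrac12|\Pi(Y_k-y)|^2+\alpha_k\ip{\Pi r_k}{V_k-y}\\
=\ip{\Pi(V_k-y)}{\alpha_k\Delta_k+a_kh_k}+\tfrac12|\Pi(\alpha_k\theta_k+a_kh_k)|^2-\tfrac12\alpha_k^2|\Pi\pi_k|^2 .
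\end{multline}

Take $\Pi=I$ and $y=0$. We have $\ip{r_k}{V_k}\ge0$ and $|V_k|^2\le2|Y_k|^2+2\alpha_k^2|\pi_k|^2$. Hence, for large $n$ and $k<\tau$,
\[
\E_k(1+|Y_{k+1}|^2)\le1+|Y_k|^2-\alpha_k^2|\pi_k|^2+Ca_k(1+|V_k|^2)\le(1+Ca_k)(1+|Y_k|^2).
\]
The variables $Y_{n_0}$ are tight by (R)(iv). The maximal inequality for nonnegative supermartingales gives $\max_{k\le\tau}|Y_k|=O_P(1)$. By Lemma \ref{lem-mart}(b), $\max_{k\le\tau}\alpha_k|\pi_k|=o_P(1)$. Since $|V_\tau|\ge c/\eps$, it follows that $\PP(\tau\le m(t_n+S))\to0$. We may therefore stop all sums at $\tau$ and use the moment bounds for every $k$. We have shown that
\[
\max_k|V_k|=O_P(1),\qquad \max_k|Y_k-V_k|=o_P(1).
\]

Sum \eqref{identity}, using $\sum a_k^2|h_k|^2=o_P(1)$ and Lemma \ref{lem-mart}(b). This yields
\begin{multline}\label{energy}
\tfrac12|\Pi(V^n(t)-y)|^2-\tfrac12|\Pi(V^n(s)-y)|^2+\Sum_s^t\alpha_k\ip{\Pi r_k}{V_k-y}\\
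\le\Sum_s^t\ip{\Pi(V_k-y)}{\alpha_k\Delta_k+a_kh_k}+\tfrac12\Sum_s^t\alpha_k^2\E_k|\Pi\theta_k|^2+o_P(1).
\end{multline}
Here $\Pi$ and $y$ are deterministic and may depend on $n$, with $y$ bounded. Equality holds if all $\pi_k$ vanish. By the same lemma, the sums on the right are increments of $C$-tight processes.

{\bf Part 2: Tightness.}
For $y\in\dom q$, choose a recovery sequence, that is, $y^n\to y$ with $\varphi_\eps(y^n)\to q(y)$. By \eqref{subgrad} and \eqref{energy}, there is a $C$-tight sequence $Z^{n,y}$ such that
\begin{equation}\label{fejer}
|V^n(t)-y^n|^2+2\Sum_s^ta_k\varphi_\eps(V_k)\le|V^n(s)-y^n|^2+Z^{n,y}(t)-Z^{n,y}(s)+o_P(1).
\end{equation}
In particular, $\sum a_k\varphi_\eps(V_k)=O_P(1)$.

Fix $\delta,\Lambda>0$ and work on the event $\{\max_k|V_k|\le\Lambda\}$. Epi-convergence implies that $\varphi_\eps\to\infty$ uniformly on compact sets disjoint from $D$. Thus the time that $V^n$ spends at distance at least $\delta$ from $D$ is $o_P(1)$. Choose a finite set $\mathcal Y\subset\dom q$ such that every $u$ with $|u|\le\Lambda$ and $\dist(u,D)<\delta$ lies within $2\delta$ of $\mathcal Y$.

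Let $0<\vartheta<1$. Outside an event of vanishing probability, for each $s\in[-S,S]$ there are $s'\in[s-\vartheta,s]$ and $y\in\mathcal Y$ with $|V^n(s')-y|\le2\delta$. Apply \eqref{fejer} from time $s'$. If $\vartheta$ is small, then with probability close to one all the finitely many $Z^{n,y}$ oscillate by less than $\delta^2$ on intervals of length $2\vartheta$. For large $n$, $V^n$ then stays within $3\delta$ of $y$ throughout $[s,(s+\vartheta)\wedge S]$.

It follows that $V^n$ is $C$-tight on $[-S,S]$ and that its limits take values in $D$. By \eqref{steps}, $U^n(t)=e^{\kappa t}V^n(t)+o_P(1)$. This proves the first assertion.

{\bf Part 3: Variation bound and effective noise.}
We use a subspace that depends on $n$. Choose affinely independent points $y_0,\dots,y_l\in\dom q$, where $l=\dim L$, with recovery sequences $y_j^n$. Let $\bar y^n$ be the barycenter of the $y_j^n$. Let $P_n$ be the orthogonal projection onto the span of the vectors $y^n_j-\bar y^n$, and put $Q_n=I-P_n$. Then $P_n\to P$ and $\varphi_\eps(\bar y^n)\le C$. The simplices converge to a nondegenerate simplex in $L$, so for large $n$,
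\begin{equation}\label{simplex}
c|P_nz|\le\max_j\ip z{y_j^n-\bar y^n}\quad\text{for all }z\in\R^d .
\end{equation}

Put $I_k=\ip{r_k}{V_k-\bar y^n}$. By \eqref{energy}, $\sum\alpha_kI_k$ is bounded above in probability. By \eqref{subgrad}, $\ip{r_k}{y_j^n-V_k}\le C\eps$. Thus \eqref{simplex} gives $c|P_nr_k|\le I_k+C\eps$, and
\begin{equation}\label{bv}
\sum\alpha_k|P_nr_k|=O_P(1).
\end{equation}

We repeat this argument for the individual functions $f(\cdot,\xi)$. Let
\[
\tilde f(u,\xi)=\eps^{-2}\big[f(\eps u,\xi)-f(0,\xi)-\eps\ip{g^*(\xi)}u\big]\ge0,\qquad \tilde g_k=g_k-g^*(\xi_k).
\]
If $\eps u\in H$, then $\varphi_\eps(u)=\E\tilde f(u,\xi_0)+\eps^{-1}\ip{\bar g^*}u$, and both terms are nonnegative. Convexity gives $\ip{\tilde g_k}{y_j^n-V_k}\le\eps\tilde f(y_j^n,\xi_k)$. Apply \eqref{simplex} to $\tilde g_k$ and condition on $\F_k$:
\begin{align*}
c\,\E_k|P_n\tilde g_k|&\le\ip{\bar g_k-\bar g^*}{V_k-\bar y^n}+\eps\sum_j\varphi_\eps(y_j^n)\\
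&\le I_k-\ip{\nu_k}{V_k-\bar y^n}-\ip{\bar g^*}{V_k}+\ip{\bar g^*}{\bar y^n}+C\eps\ \le\ I_k+C\eps .
\end{align*}
The last step uses $\nu_k\in N_H(X_k)$, $\ip{\bar g^*}{V_k}\ge0$, and $\ip{\bar g^*}{\bar y^n}\le\eps\varphi_\eps(\bar y^n)$. Hence $\sum\alpha_k\E_k|P_n\tilde g_k|=O_P(1)$. Since $x^2\le\Lambda x+\Lambda^{2-p}x^p$ for $x\ge0$,
\[
\sum\alpha_k^2\E_k|P_n\tilde g_k|^2\le\Lambda\,O_P(\eps)+C\Lambda^{2-p}\quad\text{for every }\Lambda>0 .
\]
The left side is therefore $o_P(1)$. As $\Delta_k-\Delta_k^*=\E_k\tilde g_k-\tilde g_k$ and $P_n\to P$, Lemma \ref{lem-mart}(a) gives
\begin{equation}\label{noise}
\Sum_s^t\alpha_kP_n\Delta_k=\Sum_s^t\alpha_kP\Delta_k^*+o_P(1).
\end{equation}

{\bf Part 4: Characterization of the limit.}
On $[-S,S]$, define
\[
B^n(t)=\Sum_{-S}^t\alpha_kb_k,\qquad M^n(t)=\Sum_{-S}^t\alpha_kP\Delta_k^*,\qquad R^n(t)=\Sum_{-S}^t\alpha_kr_k .
\]
The first two sequences are $C$-tight. So is the third, by \eqref{rec} and Part 2. Pass to a subsequence along which $(V^n,B^n,M^n,R^n)\Rightarrow(V,B,M,R)$, and put $K=PR$. By \eqref{bv}, $K$ has bounded variation. By \eqref{rec} and \eqref{noise},
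\begin{equation}\label{limV}
dV=P\,dB-dK+dM .
\end{equation}
The martingales $M^n$ are bounded in $L^p$. By (N) and \eqref{steps}, the increments of their predictable brackets over $[s,t]$ converge to $\Theta(s,t)\Sigma$, where $\Theta(s,t)=\int_s^te^{-2\kappa t'}dt'$. Thus $M$ is a continuous martingale with this bracket in the filtration of the limit processes. By L\'evy's characterization, $dW=e^{\kappa t}dM$ defines a Brownian motion with covariance $\Sigma$.

Let $y\in\dom q$ have recovery sequence $y^n$. By Part 2, $Q_n(V^n-y^n)\to0$ in probability, uniformly on $[-S,S]$. Use \eqref{energy} with $Q_n$ and $y^n$. The boundary terms vanish in the limit, and so does the first sum on the right, by Lemma \ref{lem-mart}(a). Then (N) gives
\[
\Sum_s^t\alpha_k\ip{Q_nr_k}{V_k-y^n}\le\eta\,\Theta(s,t)+o_P(1).
\]
Together with \eqref{subgrad}, this implies
\begin{equation}\label{key}
\Sum_s^t\alpha_k\ip{P_nr_k}{V_k-y^n}\ge\Sum_s^ta_k[\varphi_\eps(V_k)-\varphi_\eps(y^n)]-\eta\,\Theta(s,t)-o_P(1).
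\end{equation}

Let $y$ range over a countable set for which the points $(y,q(y))$ are dense in the graph of $q$. By the Skorohod representation, along a further subsequence we may assume that the processes, the variations in \eqref{bv}, and the countably many error terms converge w.p.1. The integrands and integrators on the left of \eqref{key} converge uniformly, and the variations are bounded. So that side converges to the corresponding Stieltjes integral. On the right, use epi-convergence and Fatou's lemma. For all $s<t$, we obtain
\[
\int_s^t\ip{V-y}{dK}\ge\int_s^t[q(V(t'))-q(y)]\,dt'-\eta\,\Theta(s,t).
\]
This is an inequality between measures, so it holds separately for the absolutely continuous and singular parts. Write the Lebesgue decomposition as $dK=\dot K\,dt+\nn\,d\ell_0$ with $|\nn|=1$. The absolutely continuous part gives
\[
\dot K(t)\in\partial^L_{\eta e^{-2\kappa t}}\,q(V(t))\quad\text{for a.e. }t .
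\]
The singular part gives $\nn(t)\in L\cap N_D(V(t))$ for $d\ell_0$-a.e.\ $t$.

The path $B$ is Lipschitz. For $\delta>0$ and $t'$ close to $t$, the quotient $(B(t')-B(t))/(t'-t)$ is a limit of convex combinations of points of $T_\delta(V(t))$. Hence $\dot B(t)\in T(V(t))$ for a.e.\ $t$.

Finally, put $U=e^{\kappa t}V$, $b=e^{\kappa t}\dot B$, $w=e^{\kappa t}\dot K$, and $d\ell=e^{\kappa t}d\ell_0$. Then \eqref{limV} becomes \eqref{sdi}. A diagonal argument in $S$ extends this to $\R$. Each $U(t)$ is a weak limit of a subsequence of $\{U_n\}$, so the marginals are tight.
\end{proof}

The following property of the limits is used in Sections \ref{sec-sharp} and \ref{sec-app}.

\begin{lem}\label{lem-int}
If $\Sigma$ is positive definite on $L$, then w.p.1, $V(t)=e^{-\kappa t}U(t)\in\ri D$ for a.e.\ $t$.
\end{lem}

\begin{proof}
Fix $t$. On $\{V(t)\notin\ri D\}$, choose a unit vector $v\in L\cap N_D(V(t))$ as a measurable function of $V(t)$. Then $\ip v{V(t+s)-V(t)}\le0$ for all $s$. If $V-M$ is differentiable at $t$, it follows that
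\[
\limsup_{s\downarrow0}s^{-1}\ip v{M(t+s)-M(t)}<\infty .
\]
Given $V(t)$, this has probability zero by the law of the iterated logarithm. Since $V-M$ has bounded variation, it is differentiable a.e. Fubini's theorem completes the proof.
\end{proof}

\para{Convergence to a stationary process.}
The next condition asks that a subgradient inequality hold in one common direction for all subgradients near a given point, including the large ones.

\begin{enumerate}[label=\textbf{(F)}]
\item For all $u,y\in\dom q$, there are vectors $z_\eps\to y-u$ such that
\[
\eps^{-1}\ip r{z_\eps}\le q(y)-q(u)+o(1)(1+|r|)
\]
as $\eps\downarrow0$ and $v\to u$, uniformly in $r\in\partial\varphi(x^*+\eps v)$.
\end{enumerate}

\begin{thm}\label{th-exact}
Assume {\rm(R)} and {\rm(N)}, with $\varphi$ twice epi-differentiable. If $L=\R^d$ or {\rm(F)} holds, then every weak limit of $U^n(\cdot)$ solves \eqref{sdi} with $\eta=0$. Suppose in addition that, for some $\mu>\kappa$,
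\begin{equation}\label{mono}
\ip{(b-w)-(b'-w')}{u-u'}\le-\mu|u-u'|^2
\end{equation}
whenever $b\in T(u)$, $b'\in T(u')$, $w\in\partial_0^Lq(u)$, and $w'\in\partial^L_0q(u')$. Then this inclusion has a stationary solution, unique in law, and $U^n(\cdot)$ converges weakly to it.
\end{thm}

\begin{proof}
{\bf Part 1: The drift.} If $L=\R^d$, then (N) holds with $\eta=0$. Otherwise, return to Part 4 of the preceding proof. Lemma \ref{lem-mart}(b), applied to $\nu_{k+1}$, gives
\[
\Sum_s^ta_k|r_k|\le C(t-s)+o_P(1).
\]
Include this error in the Skorohod representation. The variables $V_k$ and $r_k$ are functions of the paths $V^n$ and $R^n$, so we can argue path by path.

Fix $t$ at which $K$ is differentiable and $u=V(t)\in\dom q$. Let $y\in\dom q$ and $\delta>0$. For $t'>t$ close to $t$ and large $n$, (F) gives
\[
\ip{R^n(t')-R^n(t)}{z_\eps}\le\Sum_t^{t'}a_k\big[q(y)-q(u)+\delta(1+|r_k|)\big].
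\]
Let $n\to\infty$. Since $y-u\in L$,
\[
\ip{K(t')-K(t)}{y-u}\le(t'-t)[q(y)-q(u)+C\delta].
\]
Letting $t'\downarrow t$ and then $\delta\downarrow0$ gives $\dot K(t)\in\partial^L_0q(V(t))$.

{\bf Part 2: Uniqueness.} Let $U$ and $U'$ be two solutions on $\R$ with tight marginals. Realize them with the same $W$, conditionally independent given $W$. Then $U-U'$ has locally bounded variation. The reflection terms do not increase $|U-U'|$, because $D$ is convex. By \eqref{mono},
\[
|U(t)-U'(t)|\le e^{-(\mu-\kappa)(t-s)}|U(s)-U'(s)|,\qquad s<t .
\]
Letting $s\to-\infty$ gives $U=U'$. Thus all weak limits have the same law. Time shifts of a limit are also solutions with tight marginals, so this law is stationary.
\end{proof}

\begin{prop}\label{prop-F}
In each of the following cases, $\varphi$ is twice epi-differentiable and {\rm(F)} holds.
\begin{enumerate}[label={\rm(\alph*)}]
\item Near $x^*$, $\varphi=\varphi^0+\rho\circ F$, where $\varphi^0$ and $F$ are $C^2$, $\nabla F(x^*)$ is onto, and $\rho$ is polyhedral convex, possibly with infinite values.
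\item There is a $C^2$ manifold $\M\ni x^*$ on which $\varphi$ is $C^2$, such that
\[
\varphi(x)\ge\varphi(\Pi_\M x)+c\dist(x,\M),\qquad |P_{x'}r-\nabla_\M\varphi(x')|\le C(1+|r|)|x-x'|
\]
for all $x$ and $x'\in\M$ near $x^*$ and all $r\in\partial\varphi(x)$. Here $P_{x'}$ projects onto the tangent space of $\M$ at $x'$.
\end{enumerate}
\end{prop}

With $F$ the identity, case (a) includes all sums of a smooth and a polyhedral function. It also includes convex programs with linearly independent active gradients. Strict complementarity is not needed. Case (b) consists of the sharpness and strong $(a)$-regularity used in \cite{DDJ}.

\begin{proof}
Let $x^*=0$.

(a) We may assume that $F(0)=0$ and, since only a neighborhood matters, that $\rho$ is sublinear. Put $J=\nabla F(0)$. By \eqref{chain}, there is $\lambda^*\in\partial\rho(0)$ with $\nabla\varphi^0(0)+J^\top\lambda^*=0$. Move $\ip{\lambda^*}F$ from $\rho\circ F$ to $\varphi^0$. Then $\rho\ge0$ and $\nabla\varphi^0(0)=0$. With $A=\nabla^2\varphi^0(0)$,
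\[
\varphi_\eps(v)=\tfrac12\ip{Av}v+\eps^{-1}\rho\big(F(\eps v)/\eps\big)+o(1).
\]
As $J$ is onto, each $u$ is a limit of points $v_\eps$ with $F(\eps v_\eps)=\eps Ju$. Hence the epi-limit is $q(u)=\frac12\ip{Au}u+\iota_D(u)$, where $D=\{u:\rho(Ju)=0\}$.

For $u,y\in D$, choose $z_\eps\to y-u$ with $\nabla F(\eps u)z_\eps=J(y-u)$. By \eqref{chain}, any $r\in\partial\varphi(\eps v)$ equals $\nabla\varphi^0(\eps v)+\nabla F(\eps v)^\top\lambda$, where $\lambda\in\partial\rho(F(\eps v)/\eps)$ and $|\lambda|\le C(1+|r|)$. For $v$ near $u$ and small $\eps$, polyhedrality gives $\lambda\in\partial\rho(Ju)$. Thus $\ip\lambda{J(y-u)}\le0$, and
\[
\eps^{-1}\ip r{z_\eps}\le\ip{Au}{y-u}+o(1)+C|\lambda||v-u| .
\]
Finally, $\ip{Au}{y-u}\le q(y)-q(u)$ because $q$ is convex.

(b) The first inequality shows that the epi-limit is infinite off the tangent space at $0$. On that space it equals $\frac12\ip{Au}u$, where $A$ is the Hessian of $\varphi|_\M$, and $\Pi_\M(\eps u)/\eps$ is a recovery sequence. Take $x'=\Pi_\M(\eps u)=\eps u+O(\eps^2)$ and $z_\eps=P_{x'}(y-u)$. We have $\nabla_\M\varphi(x')=\eps Au+o(\eps)$. The second inequality then gives $\eps^{-1}\ip r{z_\eps}=\ip{Au}{y-u}+o(1)(1+|r|)$, and we conclude as before.
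\end{proof}

\para{A criterion for tightness.} The following standard estimate suffices for all our examples.

\begin{prop}\label{prop-tight}
Assume {\rm(R)(i)}, $x^*\in H$, $\E|X_0|^2<\infty$, $\E_ne_n=0$, and
\[
\E_n|b_n+e_n-g_n|^2\le C(1+|X_n-x^*|^2).
\]
Suppose that, for some $\mu>\kappa$, $\ip{b-r}{x-x^*}\le-\mu|x-x^*|^2$ for all $x\in H$, $b\in G(x)$, and $r\in\partial\bar f(x)$. Then $\sup_n\E|U_n|^2<\infty$.
\end{prop}

\begin{proof}
The projection is nonexpansive, so
\[
\E|X_{n+1}-x^*|^2\le(1-2\mu a_n+Ca_n^2)\E|X_n-x^*|^2+Ca_n^2.
\]
Divide by $a_{n+1}$. For large $n$, we get $\E|U_{n+1}|^2\le(1-(\mu-\kappa)a_n)\E|U_n|^2+2Ca_n$, and the bound follows by induction.
\end{proof}

\section{Sharpness of the Limit Inclusion}\label{sec-sharp}
We now show that the set $\partial_\eta^Lq$ is needed in full. In this section, $a_n=(n+1)^{-\gamma}$ with $0<\gamma<1$, and $x^*=X_0=0$.

\begin{thm}\label{th-sharp}
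Let $q:\R^d\to[0,\infty]$ be lower semicontinuous, convex, and positively homogeneous of degree two, with $1\le\dim L\le d-2$. Let $\eta>0$, $H=\R^d$, and $G(x)=\{-x\}$. There are a deterministic convex function $f$ and bounded martingale differences $e_n$ with the following properties.
\begin{itemize}
\item $\varphi_\eps$ epi-converges to $q$ as $\eps\downarrow0$. Conditions {\rm(R)} and {\rm(N)} hold with $\Sigma=P$ and the given $\eta$.
\item Let $u\in\ri D$ and $w\in\partial^L_{\eta'}q(u)$ for some $\eta'<\eta$. Then some weak limit $U$ of $U^n(\cdot)$ satisfies
\[
dU=(-U-w)\,dt+dW
\]
while it is in a fixed neighborhood of $u$. It visits every neighborhood of $u$ with positive probability.
\end{itemize}
\end{thm}

\begin{rem}
For $u\in\ri D$, these vectors $w$ are dense in $\partial^L_\eta q(u)$, as one sees by taking convex combinations with a point of $\partial^L_0q(u)$. So on $\ri D$, no smaller closed-valued mapping determined by $q$ and $\eta$ contains all the drifts that occur. Unless $q$ vanishes on $L$, there is more than one admissible $w$. The law of $U$ determines its drift, so the sequence $U^n(\cdot)$ then has no weak limit, although $\varphi$ is twice epi-differentiable and \eqref{mono} holds.
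\end{rem}

\begin{proof}[Proof of Theorem \ref{th-sharp}]
{\bf Part 1: Construction.}
For $w\in L$, let $q^*(w)=\sup_y[\ip wy-q(y)]\ge0$. Choose a sequence $(w_j,c_j)$ in $\{(w,c)\in L\times\R:c>q^*(w)\}$ that has every point of this set as a cluster point. For indices $n_j$ to be chosen, let $\eps_j=\sqrt{a_{n_j}}$ and define
\[
\tilde q(x)=\inf_{y\in L}\,[q(y)+|Px-y|],\qquad f_j(x)=\eps_j\ip{w_j}x-c_j\eps_j^2+\sqrt{\eps_j}\,|Qx|,
\]
\[
f(x)=\sup\big\{\tilde q(x),\ |Qx|^{3/2},\ f_1(x),\ f_2(x),\dots\big\}.
\]
Put $\eps_0=1/2$. Since $f_i(0)<0$, we can choose the $n_j$ successively so that
\begin{equation}\label{lacunary}
\eps_j(1+|w_j|)\le\eps_{j-1}^2,\qquad f_i(x)<0\ \text{ for } i<j,\ |x|\le\sqrt{\eps_j}.
\end{equation}
Then $f$ is finite, convex, and nonnegative, and its subgradients grow at most linearly.

For $x,y\in L$, homogeneity and $\eps_j|w_j|\le1$ give $f_j(x)\le f_j(y)+|x-y|\le q(y)+|x-y|$. Hence $f=\tilde q\le q$ on $L$. On the other hand,
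\[
\varphi_\eps(v)\ge\max\Big\{\inf_{y\in L}\big[q(y)+|Pv-y|/\eps\big],\ |Qv|^{3/2}/\sqrt\eps\Big\}.
\]
The first entry is continuous in $v$ and increases to $q(Pv)$ as $\eps\downarrow0$. Therefore $\varphi_\eps$ epi-converges to $q$.

Let $g_n$ be a fixed measurable selection of $\partial f$, evaluated at $X_n$. Since $\dim L^\perp\ge2$, there is an $\F_n$-measurable unit vector $o_n\in L^\perp$ orthogonal to $Q[(1-a_n)X_n-a_ng_n]$. Let $Qe_n=\pm\sqrt{2\eta}\,o_n$, and let $Pe_n$ have coordinates $\pm1$ in an orthonormal basis of $L$. All signs are fair and independent. Take $\psi_n=e_n$ and $g^*=0$. Proposition \ref{prop-tight} gives (R)(iv).

By \eqref{lacunary}, the $f_i$ with $i<j$ can be omitted from $f$ on the ball of radius $\sqrt{\eps_j}$. Thus
\begin{equation}\label{Qg}
|Qg_k|\le\max\big\{\sqrt{\eps_j},\ \tfrac32|QX_k|^{1/2}\big\}\quad\text{if }|X_k|<\sqrt{\eps_j}.
\end{equation}
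So $\E_n|Q\theta_n|^2=2\eta+|Qg_n|^2\to2\eta$ in probability. This proves the first assertion.

{\bf Part 2: The transversal motion.}
Let $u$ and $w$ be as in the statement, so that $q(u)+q^*(w)-\ip wu<\eta$. The function $q$ is continuous on $\ri D$. Hence there are $c>q^*(w)$, numbers $0<\eta_0<\eta_1<\eta$, and a bounded neighborhood $O$ of $u$, open in $L$, such that
\begin{equation}\label{O}
q(v)<\ip wv-c+\eta_0\quad\text{for }v\in O .
\end{equation}
Let $j\to\infty$ along a subsequence with $(w_j,c_j)\to(w,c)$. We use the notation of the proof of Theorem \ref{th-main}, with $n=n_j$ and $\eps=\eps_j$. With probability tending to one, $|X_k|<\sqrt\eps$ throughout the window. We work on this event.

Put $Z_k=|QX_k|/\eps^{3/2}$. By the choice of the noise,
\[
|QX_{k+1}|^2=|(1-a_k)QX_k-a_kQg_k|^2+2\eta a_k^2 .
\]
If $Z_k\le\eta_1$ and $j$ is large, then $|Qg_k|\le\sqrt\eps$ by \eqref{Qg}. As $a_k=\eps^2(1+o(1))$, it follows that
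\[
Z_{k+1}^2-Z_k^2\ge2\eps\,(\eta-Z_k-o(1))\ge\eps(\eta-\eta_1).
\]
In every case, $|Z_{k+1}-Z_k|\le C\sqrt\eps$. So $Z_k$ exceeds $\eta_1$ within $O(1/\eps)$ steps, which take time $O(\eps)$. Afterward it never falls below $\eta_1-C\sqrt\eps$. In particular, $Z_k\ge\eta_1-o(1)$ on the time interval $[-S,S]$.

{\bf Part 3: The drift.}
Pass to an almost surely convergent representation, and consider a compact time interval on which $U=V$ stays in $O$. There $PV_k\in O$ for large $j$, and $QV_k\to0$ uniformly. By \eqref{O},
\[
\eps^{-2}f_j(X_k)\ge q(PV_k)+Z_k-\eta_0-o(1)\ge q(PV_k)+(1-\eta_0/\eta_1-o(1))Z_k .
\]
The $f_i$ with $i<j$ are negative at $X_k$. The remaining entries of $f$ satisfy
\[
\eps^{-2}\tilde q(X_k)\le q(PV_k),\qquad \eps^{-2}|QX_k|^{3/2}=Z_k|QV_k|^{1/2},\qquad \eps^{-2}\sup_{i>j}f_i(X_k)\le|X_k|+\sqrt\eps Z_k .
\]
Thus $f_j$ strictly exceeds the supremum of the other entries at $X_k$, and so $f=f_j$ near $X_k$. It follows that $Pr_k=Pg_k=\eps w_j$. Hence $dK=w\,dt$ on the interval, as claimed.

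By Lemma \ref{lem-int}, there is a time $t$ with $U(t)\in\ri D$ w.p.1. On compact subsets of $\ri D$, the sets $\partial^L_\eta q$ are uniformly bounded and there is no reflection. By Girsanov's theorem, until it leaves such a set, $U$ has on bounded time intervals a law equivalent to that of a Brownian motion in $L$. Since $\ri D$ is convex, $U$ reaches every neighborhood of $u$ with positive probability.
\end{proof}

The structure of the drift in \eqref{alg} is also needed. The next example shows that $\partial f$ cannot be replaced by a general monotone operator. It also shows that the bound on $G$ in (R)(ii) cannot be relaxed by a logarithm.

\begin{example}\label{ex-rot}
Let $H$ be the closed unit disk in $\R^2$ and $J$ the rotation through a right angle. Take $f=0$ and $G(x)=\{-x+\log(1/|x|)Jx\}$, with $G(0)=\{0\}$. Let $e_n$ be i.i.d., bounded, and centered, with identity covariance. The mapping $-G$ is continuous and strongly monotone, since the symmetric part of its Jacobian is at least $I/2$. Proposition \ref{prop-tight} shows that $\{U_n\}$ is tight. However, no subsequence of $U^n(\cdot)$ converges weakly in the Skorohod topology.

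Indeed, suppose that one converges to $U$. Then $V^n$ has the same limit, and the projection is inactive on bounded time intervals with probability tending to one. Hence
\[
V^n(t)-V^n(0)=\log(1/\eps)\Sum_0^ta_kJV_k+O_P(1).
\]
Dividing by $\log(1/\eps)$ gives $\int_0^tU=0$ for all $t>0$. So $V^n\to0$ in probability, uniformly on $[1,2]$. But
\[
|V_{k+1}|^2-|V_k|^2=-2a_k|V_k|^2+2\alpha_k\ip{V_k}{e_k}+\alpha_k^2|b_k+e_k|^2 .
\]
Summing over $[1,2]$ and passing to the limit gives $0=2$.
\end{example}

\section{Applications}\label{sec-app}
We apply the results to two algorithms considered in \cite{NY} and to iterate averaging. The proofs of the two theorems below are in Section \ref{sec-proofs}.

\subsection{Support Vector Machines: The Pegasos Algorithm}
Let $(\phi_i,y_i)\in\R^d\times\{\pm1\}$, $1\le i\le N$, be any data set, and let $\xi_n$ be uniform on $\{1,\dots,N\}$. Take $H=\R^d$, $G=\{0\}$, $e_n=0$, a deterministic $X_0$, and
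\[
f(x,i)=\tfrac\lambda2|x|^2+(1-y_i\ip{\phi_i}x)^+,\qquad\lambda>\kappa .
\]
This includes the usual steps $a_n=1/(\lambda n)$, for which $\kappa=\lambda/2$. If a data point lies on the margin, the mean of $g_n$ jumps at $x^*$, and in general so does its covariance. Nevertheless, Propositions \ref{prop-F}(a) and \ref{prop-tight} apply. We have $q(u)=\frac\lambda2|u|^2+\iota_D(u)$, where $D=\{u:\bar f'(x^*;u)=0\}$. By Theorem \ref{th-exact}, $U^n(\cdot)$ converges to the stationary Ornstein--Uhlenbeck process with normal reflection in $D$,
\[
dU=-(\lambda-\kappa)U\,dt-\nn\,d\ell+dW,\qquad\Sigma=P\operatorname{Cov}(g^*(\xi_0))P .
\]

\subsection{Lasso and Group Lasso Algorithms}
Split $x\in\R^d$ into blocks $x^j$, and consider minimizing $\Phi(x)+\lambda\sum_j|x^j|$. Assume that $\Phi$ is $C^2$, with $\mu I\le\nabla^2\Phi\le CI$ and $\mu>\kappa$. Starting from a deterministic $X_0$, the algorithm is
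\[
X_{n+1}=X_n-a_n\big[\nabla\Phi(X_n)+\lambda s_n-\psi_n\big],
\]
where $s_n$ is an $\F_n$-measurable subgradient of $\sum_j|x^j|$ at $X_n$. Assume that $\E_n\psi_n=0$ and $\E_n|\psi_n|^p\le C(1+|X_n|^p)$ for some $p>2$. Assume also that $\E_n\psi_n\psi_n^\top$ converges in probability to a positive definite matrix $\Sigma_0$.

Let $x^*$ be the minimizer, $A=\nabla^2\Phi(x^*)$, and $v=-\nabla\Phi(x^*)/\lambda$. Call block $j$ \emph{active} if $x^{*j}\ne0$, \emph{inactive} if $|v^j|<1$, and \emph{critical} if $x^{*j}=0$ and $|v^j|=1$. Let
\[
D=\{u:\ u^j=0\text{ for inactive }j,\ \ u^j\in[0,\infty)v^j\text{ for critical }j\}.
\]
For active or critical $j$, let $Q_j$ project onto the vectors in block $j$ that are orthogonal to $v^j$. On $\ri D$, define
\[
\hat q(u)=\sum_{j\text{ active}}\frac{\lambda|Q_ju|^2}{2|x^{*j}|}-\sum_{j\text{ critical}}\frac{\tr(Q_j\Sigma_0)}4\log\ip{v^j}{u^j}.
\]

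\begin{thm}\label{th-lasso}
Under these conditions and {\rm(R)(i)}, $U^n(\cdot)$ converges weakly to the unique stationary solution in $D$ of
\[
dU=[\kappa U-PAU-\nabla\hat q(U)]\,dt-\nn\,d\ell+dW .
\]
The gradient is taken in $L$, and $\Sigma=P\Sigma_0P$.
\end{thm}

For the ordinary Lasso, every $Q_j$ is zero and $\hat q=0$. For larger critical blocks, the logarithmic term is the drift that the second epi-derivative misses.

\begin{example}\label{ex-gamma}
Take one block, $\Phi(x)=\frac12|x-\lambda v|^2$ with $|v|=1$, $\Sigma_0=I$, and $\kappa=0$. Then $x^*=0$. By It\^o's formula, $Z=|U|^2$ solves
\[
dZ=\big(\tfrac{d+1}2-2Z\big)dt+2\sqrt Z\,d\ip vW .
\]
Therefore $|X_n|^2/a_n$ converges in law to the Gamma distribution with shape $(d+1)/4$ and scale one. The inclusion with $\eta=0$ would give shape $1/2$ in every dimension. It thus fails already for a strongly convex semialgebraic function on $\R^2$ with i.i.d.\ Gaussian noise.
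\end{example}

\subsection{Iterate Averaging}
Let $\bar X_n=n^{-1}\sum_{k=1}^nX_k$. For a convex program with linearly independent active gradients, $D$ is the critical cone. In that case $D\ne L$ exactly when strict complementarity fails. The next theorem shows that averaging then cannot improve on the order $\sqrt{a_n}$ of the last iterate. Condition (F) is not needed.

\begin{thm}\label{th-avg}
Let $a_n=c(n+1)^{-\gamma}$ with $0<\gamma<1$. Assume {\rm(R)} and {\rm(N)}, with $\varphi$ twice epi-differentiable and $\sup_n\E|U_n|^2<\infty$. If $\Sigma$ is positive definite on $L$ and $D\ne L$, then
\[
\lim_{\delta\downarrow0}\limsup_{n\to\infty}\PP\big(|\bar X_n-x^*|\le\delta\sqrt{a_n}\big)=0 .
\]
In particular, $\sqrt n\,|\bar X_n-x^*|\to\infty$ in probability.
\end{thm}

\subsection{Proofs of the Theorems in Section \ref{sec-app}}\label{sec-proofs}
\begin{proof}[Proof of Theorem \ref{th-lasso}]
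The algorithm has the form \eqref{alg} with
\[
f(x)=\lambda\sum_j\big(|x^j|-\ip{v^j}{x^j}\big),\qquad G(x)=\{\nabla\Phi(x^*)-\nabla\Phi(x)\}.
\]
By Proposition \ref{prop-tight}, (R) holds. We have $T(u)=\{-Au\}$. The epi-limit $q$ is the first sum in $\hat q$ plus $\iota_D$, and (N) holds with $\Sigma=P\Sigma_0P$. We use the proof of Theorem \ref{th-main}, with $V_k=(X_k-x^*)/\eps$, and identify $\dot K$ block by block.

In an active block, $f$ is smooth near $x^*$. Taylor's formula shows that the component of $\dot K$ in this block is $\lambda Q_jV/|x^{*j}|$. Inactive blocks are orthogonal to $L$.

Let $j$ be critical. Here $\pi_k=0$, so \eqref{energy} is an equality. Since $Q_jV=0$, it gives
\begin{equation}\label{virial}
\Sum_s^t\alpha_k\ip{Q_jr_k}{V_k}=\tfrac12\Sum_s^t\alpha_k^2\big(\E_k|Q_j\psi_k|^2+|Q_jr_k|^2\big)+o_P(1).
\end{equation}
By Lemma \ref{lem-int}, $V^j(t)\ne0$ for a.e.\ $t$. In the Skorohod representation, consider a compact interval on which $V^j$ does not vanish. There the angle $\omega_k$ between $V_k^j$ and $v^j$ tends to zero uniformly. Hence $r_k^j=\lambda(V_k^j/|V_k^j|-v^j)\to0$, and the right side of \eqref{virial} tends to $\frac12\tr(Q_j\Sigma_0)\Theta(s,t)$. Moreover,
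\[
\ip{Q_jr_k}{V_k}=\lambda|V_k^j|\sin^2\omega_k\ge0,\qquad
\ip{r_k^j}{v^j}=-\lambda(1-\cos\omega_k)=-\frac{\ip{Q_jr_k}{V_k}}{|V_k^j|(1+\cos\omega_k)} .
\]
It follows that
\[
\ip{\dot K^j(t)}{v^j}=-\frac{\tr(Q_j\Sigma_0)\,e^{-2\kappa t}}{4|V^j(t)|}.
\]
Thus $w=e^{\kappa t}\dot K=\nabla\hat q(U)$ a.e. Since $\hat q$ is convex and $A\ge\mu I$, Part 2 of the proof of Theorem \ref{th-exact} gives uniqueness and stationarity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-avg}]
The closed convex cone $D$ is a proper subset of $L$. Choose a unit vector $v\in L$ with $\ip v\cdot\ge0$ on $D$. Then $\ip v\cdot>0$ on $\ri D$. Put
\[
\omega(\delta)=\limsup_{n\to\infty}\int_0^1\PP\big(\ip v{U^n(t)}\le\delta\big)\,dt .
\]
We claim that $\omega(\delta)\to0$ as $\delta\downarrow0$. If not, a diagonal subsequence and the portmanteau theorem give a weak limit $U$ with $\int_0^1\PP(\ip v{U(t)}\le0)\,dt>0$. This contradicts Lemma \ref{lem-int}.

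Divide the indices into consecutive blocks of the form $[k,m(t_k+1))$. Within a block, the steps are asymptotically equal. The block containing $n$ has $o(n)$ elements. Therefore
\[
\limsup_{n\to\infty}\frac1n\sum_{k=1}^n\PP\big(\ip v{U_k}\le\delta\big)\le\omega(\delta).
\]
By Markov's inequality, with probability at least $1-2\omega(\delta)-o(1)$, at least half of the indices $k\le n$ satisfy $\ip v{X_k-x^*}\ge\delta\sqrt{a_k}\ge\delta\sqrt{a_n}$.

By Theorem \ref{th-main} and uniform integrability, $\E\ip v{U_k}^-\to0$. The negative terms in $\ip v{\bar X_n-x^*}$ therefore have total expected size
\[
\frac1n\sum_{k=1}^n\sqrt{a_k}\,\E\ip v{U_k}^-=o(\sqrt{a_n}).
\]
Hence $\limsup_n\PP(\ip v{\bar X_n-x^*}\le\delta\sqrt{a_n}/4)\le2\omega(\delta)$. This proves the first assertion. The second follows because $na_n\to\infty$.
\end{proof}

\section{Concluding Remarks}\label{sec-con}
At a discontinuity, the second epi-derivative of the objective does not determine the fluctuations of stochastic approximation. It determines them up to an $\eta$-subdifferential, and this description is sharp when $L$ has codimension at least two. Under (F) and strong monotonicity, and for the group Lasso, the limit is a single stationary process.

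Some cases are not settled here. In codimension one, Example \ref{ex-gamma} with $d=2$ shows that $\eta=0$ fails, but we have not determined all attainable drifts. We have also not treated nonconvex constraint sets, or minima so flat that (R)(iv) fails.

\appendix
\section{Appendix: Mathematical Preliminaries}
\subsection{Convex Analysis and Epi-convergence}\label{app-convex}
Functions $q^n$ \emph{epi-converge} to $q$ if $\liminf q^n(u^n)\ge q(u)$ whenever $u^n\to u$, and each $u$ has a recovery sequence $u^n\to u$ with $q^n(u^n)\to q(u)$. Every sequence of convex functions on $\R^d$ with $q^n\ge0=q^n(0)$ has an epi-convergent subsequence. The limit is lower semicontinuous and convex, with $q\ge0=q(0)$ \cite[Chapter 7]{RW}.

Let $f(\cdot,\xi)$ be finite and convex, with $f(x,\xi_0)$ integrable for each $x$. Then
\begin{equation}\label{interchange}
\partial(\bar f+\iota_H)(x)=\big\{\E g(\xi_0):\ g\text{ integrable},\ g(\xi)\in\partial f(x,\xi)\big\}+N_H(x),\qquad x\in H.
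\end{equation}
This combines the sum rule with \cite[Theorem 7.47]{SDR}. If $\varphi^0$ and $F$ are smooth, $\rho$ is lower semicontinuous and convex, and $\nabla F(x)$ is onto, then \cite[Chapter 10]{RW}
\begin{equation}\label{chain}
\partial(\varphi^0+\rho\circ F)(x)=\nabla\varphi^0(x)+\nabla F(x)^\top\partial\rho(F(x)).
\end{equation}

\subsection{Martingale Estimates}
\begin{lem}\label{lem-mart}
Let $k$ range over the windows used in the proof of Theorem \ref{th-main}. Let $z_k$ be $\F_{k+1}$-measurable, possibly depending on $n$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\E_kz_k=0$ and $\sum\E_k|z_k|^2=o_P(1)$, then $\sup_{s,t}|\sum_s^tz_k|=o_P(1)$.
\item If $\max_k\E_k|z_k|^p=O_P(1)$ for some $p>2$, then
\[
\max_k\sqrt{a_k}\,|z_k|=o_P(1),\qquad \sup_{s,t}\Big|\Sum_s^ta_k\big(|z_k|^2-\E_k|z_k|^2\big)\Big|=o_P(1).
\]
If also $\E_kz_k=0$, then the partial sum processes of $\sqrt{a_k}\,z_k$ are $C$-tight.
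\end{enumerate}
\end{lem}

\begin{proof}
For (a), stop before the predictable bracket exceeds a small constant and use Doob's inequality. For (b), we may assume that $p\le4$ and, by stopping, that $\E_k|z_k|^p\le C$. The $p$-th moment of the first quantity is at most $C\sum a_k^{p/2}\to0$. By Burkholder's inequality, the same bound holds for the $(p/2)$-th moment of the second. If $\E_kz_k=0$, that inequality also gives
\[
\E\sup_{s\le t\le s+\vartheta}\Big|\Sum_s^t\sqrt{a_k}\,z_k\Big|^p\le C\big(\vartheta+\max_ka_k\big)^{p/2}.
\]
Since $p>2$, a union bound over $O(1/\vartheta)$ intervals proves $C$-tightness.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BHS} M. Bena\"im, J. Hofbauer, and S. Sorin, Stochastic approximations and differential inclusions, \emph{SIAM J. Control Optim.} 44 (2005), 328--348.
\bibitem{BK} R. Buche and H. J. Kushner, Rate of convergence for constrained stochastic approximation algorithms, \emph{SIAM J. Control Optim.} 40 (2001), 1011--1041.
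\bibitem{Cepa} E. C\'epa, Probl\`eme de Skorohod multivoque, \emph{Ann. Probab.} 26 (1998), 500--532.
\bibitem{DDJ} D. Davis, D. Drusvyatskiy, and L. Jiang, Asymptotic normality and optimality in nonsmooth stochastic approximation, \emph{Ann. Statist.} 52 (2024); arXiv:2301.06632.
\bibitem{DR} J. Duchi and F. Ruan, Asymptotic optimality in stochastic optimization, \emph{Ann. Statist.} 49 (2021); arXiv:1612.05612.
\bibitem{Fix} M. Fixman, Classical statistical mechanics of constraints: a theorem and application to polymers, \emph{Proc. Natl. Acad. Sci. USA} 71 (1974), 3050--3053.
\bibitem{FB} K. Flamand and V.-E. Brunel, Functional central limit theorem for stochastic gradient descent, arXiv:2602.15538.
\bibitem{GPS} J. G. Garrido, P. P\'erez-Aros, and M. Staudigl, Stochastic differential inclusions driven by maximal monotone operators with empty interiors, arXiv:2602.23145.
\bibitem{Kat} G. S. Katzenberger, Solutions of a stochastic differential equation forced onto a manifold by a large drift, \emph{Ann. Probab.} 19 (1991), 1587--1628.
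\bibitem{KR} A. J. King and R. T. Rockafellar, Asymptotic theory for solutions in statistical estimation and stochastic programming, \emph{Math. Oper. Res.} 18 (1993), 148--162.
\bibitem{KY} H. J. Kushner and G. Yin, \emph{Stochastic Approximation and Recursive Algorithms and Applications}, 2nd ed., Springer, 2003.
\bibitem{NY} N. N. Nguyen and G. Yin, Stochastic approximation with discontinuous dynamics, differential inclusions, and applications, arXiv:2108.12652.
\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets, \emph{Variational Analysis}, Springer, 1998.
\bibitem{SDR} A. Shapiro, D. Dentcheva, and A. Ruszczy\'nski, \emph{Lectures on Stochastic Programming}, SIAM, 2009.
\bibitem{ZMM} J. Zhang, C. Mao, and D. Mukherjee, Scaling limits of constant-stepsize SGD at flat minima, arXiv:2607.16384.
\bibitem{ZHCX} Y. Zhang, D. Huo, Y. Chen, and Q. Xie, Prelimit coupling and steady-state convergence of constant-stepsize nonsmooth contractive SA, arXiv:2404.06023.
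\end{thebibliography}
\end{document}
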